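\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newenvironment{proof}{\par\noindent{\bfseries\itshape Proof:}\enspace}{\hfill$\square$\medbreak}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Harm}{\mathcal{H}}

\begin{document}
\title{$L^2$ harmonic forms on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Conjectures from S-duality predict the $L^2$ harmonic forms on several non-compact hyperk\"ahler manifolds \cite{Sen}, \cite{KR}. Away from the middle degree they are settled by a theorem of Hitchin \cite[Theorem 4]{Hit}: if a K\"ahler form of a complete hyperk\"ahler $4k$-manifold is the derivative of a one-form of linear growth, then every $L^2$ harmonic form is primitive and of type $(k,k)$ for each of the complex structures. This note gives a simpler proof.

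The proof in \cite{Hit} has two stages. The degree is found from the theorem of Jost and Zuo \cite{JZ}, an extension of Gromov's \cite{Grom}, by way of $L^2$-cohomology, the Hodge decomposition and the Lefschetz isomorphism. The type is then found from Verbitsky's commutation relations \cite{Verb} between the three Lefschetz operators, their adjoints and $\lie{su}(2)$. Cao and Xavier \cite{CX} have a more direct argument for the first stage, which Huang \cite{Hua} extended to other parallel forms.

We use their integration by parts, but remove the second stage. The idea is to work in a complex structure for which the exact form is the real part of the holomorphic symplectic form, rather than the K\"ahler form. A single injectivity statement then gives $p\ge k$ for any non-zero $L^2$ harmonic $(p,q)$-form, and the symmetries of the Hodge diamond leave only its centre. Degree and type are thus found together. Neither the Jost--Zuo theorem nor Verbitsky's relations are needed, and we assume only Stokes' theorem and the usual local properties of the K\"ahler Laplacian.

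The whole proof consists of Propositions 1 and 3 and Theorem 4. Independently of it, we shorten two other arguments of \cite{Hit} which enter the application to Sen's conjecture: invariance under isometries (Theorem 2) and the growth estimate for monopoles (Section 4.2).

\section{Exact harmonic forms}

Let $M$ be a connected complete oriented Riemannian manifold and $\rho$ the distance from a point $x_0$. We write $|\cdot|$ for pointwise norms, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. A tensor has {\it linear growth} if its pointwise norm is bounded by a constant multiple of $1+\rho$. Let $\Harm$ be the graded space of smooth complex-valued $L^2$ forms annihilated by $\Delta=(d+d^*)^2$.

The next proposition contains all the analysis. Its first part is classical \cite{dR}, and the second is the argument of \cite{CX} with a logarithmic cut-off.

\begin{prp}
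Every $\zeta\in\Harm$ is closed and coclosed. If moreover $\zeta=d\gamma$, where $\gamma$ is smooth and $\gamma/(1+\rho)\in L^2$, then $\zeta=0$.
\end{prp}
\begin{proof}
We may take $\zeta$ of pure degree. For $\epsilon>0$ put
$$\chi=\max\{0,\,1-\epsilon\log(1+\rho)\}.$$
This function is Lipschitz and, by completeness, has compact support, so it can be used to integrate by parts. It satisfies $|d\chi|\le\epsilon/(1+\rho)$ almost everywhere, and increases to $1$ as $\epsilon\to0$.

With $D=d+d^*$, expanding $(D\zeta,D(\chi^2\zeta))=(\Delta\zeta,\chi^2\zeta)=0$ gives
$$\|\chi D\zeta\|^2\le 2\epsilon\,\|\chi D\zeta\|\,\|\zeta\|.$$
Letting $\epsilon\to0$ we get $D\zeta=0$, and so $d\zeta=d^*\zeta=0$ by degree.

If $\zeta=d\gamma$, expanding $(\zeta,d(\chi\gamma))=(d^*\zeta,\chi\gamma)=0$ gives
$$\int_M\chi|\zeta|^2=-(\zeta,d\chi\wedge\gamma)\le\epsilon\,\|\zeta\|\,\|\gamma/(1+\rho)\|,$$
and letting $\epsilon\to0$ we get $\zeta=0$.
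\end{proof}

A first consequence is the invariance theorem \cite[Theorem 3]{Hit}. The original proof differentiates the group action on $\Harm$, and appeals to the density of analytic vectors in a unitary representation. This can be avoided by integrating Cartan's formula.

\begin{thm}
Suppose that a connected Lie group $G$ acts isometrically on $M$, and that its Killing fields have linear growth. Then $G$ acts trivially on $\Harm$.
\end{thm}
\begin{proof}
Let $\phi_t$ be a one-parameter subgroup, $X$ its Killing field, and $\eta\in\Harm$. Since $\eta$ is closed,
$$\phi_1^*\eta-\eta=d(\iota(X)\xi),\qquad\text{where}\quad \xi=\int_0^1\phi_t^*\eta\,dt.$$
The $\phi_t$ are isometries, so $\phi_1^*\eta-\eta\in\Harm$ and $\|\xi\|\le\|\eta\|$. Proposition 1 with $\gamma=\iota(X)\xi$ gives $\phi_1^*\eta=\eta$, and the elements $\phi_1$ generate $G$.
\end{proof}

\section{Hyperk\"ahler manifolds}

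Now let $M$ be hyperk\"ahler of real dimension $4k$, with parallel complex structures $I$, $J$, $K=IJ$ and K\"ahler forms $\omega_1,\omega_2,\omega_3$. With respect to $I$, the form $\omega^c=\omega_2+i\omega_3$ is a non-degenerate $(2,0)$-form, so $(\omega^c)^k$ vanishes nowhere. The complex structures of $M$ are the $S=aI+bJ+cK$ with $a^2+b^2+c^2=1$. Each has a K\"ahler form $\omega_S$, and each can be made the first member of the triple by a rotation.

On any K\"ahler manifold, $\Delta$ commutes with complex conjugation, with the Hodge star, with the projections onto forms of type $(p,q)$, and with exterior multiplication by the K\"ahler form. These are local identities \cite[Chapter 0, \S\S6--7]{GH}. All four operations are bounded on $L^2$, so they preserve $\Harm$.

We need one piece of linear algebra. It is a form of the injectivity behind Fujiki's holomorphic Lefschetz theorem \cite{Fuj}. The induction is the one used for real symplectic forms in \cite[Proposition 1.1]{BGG}, which to our recollection goes back to Calabi.

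\begin{prp}
On a complex vector space, let $\sigma$ be a $(2,0)$-form and $\eta$ a non-zero $(p,q)$-form. If $\sigma^j\wedge\eta=0$, then $\sigma^{j+p}=0$.
\end{prp}
\begin{proof}
We use induction on $p$, for all $j$ at once. The case $p=0$ holds because $\Lambda^{2j,q}=\Lambda^{2j,0}\otimes\Lambda^{0,q}$. If $p>0$, choose a vector $v$ of type $(1,0)$ with $\iota(v)\eta\ne0$. Using the hypothesis twice,
$$0=\iota(v)(\sigma^{j+1}\wedge\eta)
=(j+1)(\iota(v)\sigma)\wedge\sigma^j\wedge\eta+\sigma^{j+1}\wedge\iota(v)\eta
=\sigma^{j+1}\wedge\iota(v)\eta.$$
As $\iota(v)\eta$ has type $(p-1,q)$, induction gives $\sigma^{(j+1)+(p-1)}=0$.
\end{proof}

We can now prove Hitchin's theorem.

\begin{thm}
Suppose that $M$ is a complete hyperk\"ahler $4k$-manifold, and that $\omega_i=d\beta$ for some $i$ and some one-form $\beta$ of linear growth. Then, for every complex structure $S$, all forms in $\Harm$ are primitive and of type $(k,k)$.
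\end{thm}
\begin{proof}
Permute $I,J,K$ cyclically so that $\omega_2=d\beta$. For $\eta\in\Harm$, the form $\omega_2\wedge\eta=d(\beta\wedge\eta)$ lies in $\Harm$, and $\beta\wedge\eta/(1+\rho)\in L^2$. By Proposition 1,
\begin{equation}
\omega_2\wedge\eta=0\qquad\text{for all }\eta\in\Harm.
\label{kill}
\end{equation}

Let $\eta\in\Harm$ be non-zero and of type $(p,q)$ with respect to $I$. Since $2\omega_2=\omega^c+\bar\omega^c$, the $(p+2,q)$ component of (\ref{kill}) says that $\omega^c\wedge\eta=0$. At a point where $\eta\ne0$, Proposition 3 gives $(\omega^c)^{p+1}=0$, and therefore
$$p\ge k.$$
The same applies to $\bar\eta$, $*\eta$ and $*\bar\eta$, which have types $(q,p)$, $(2k-q,2k-p)$ and $(2k-p,2k-q)$. So $q$, $2k-q$ and $2k-p$ are also at least $k$, and $p=q=k$. As $\Harm$ is the sum of its components of pure type, all of it has type $(k,k)$ for $I$.

In particular $\Harm$ lies in degree $2k$. For any $S$ and any $\eta\in\Harm$, the form $\omega_S\wedge\eta\in\Harm$ has degree $2k+2$ and so vanishes, which in the middle degree means that $\eta$ is primitive. It also means that (\ref{kill}) remains true when the triple $I,J,K$ is rotated, so the previous paragraph applies with $S$ in place of $I$.
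\end{proof}

\section{Quotients and moduli spaces}

In the examples of \cite{Hit}, the form $\beta$ comes from a Killing field $X$ with ${\mathcal L}_X\omega_2=\pm\omega_3$. Then $\omega_3=\pm d(\iota(X)\omega_2)$, and Theorem 4 applies as soon as $X$ has linear growth. We finish by checking this growth.

We take the construction of the spaces as known. Each is a complete manifold $M=N/{\mathcal G}$, where $N$ is the zero set of a moment map in a flat affine space ${\mathcal A}$, possibly of infinite dimension. The projection $N\to M$ is a Riemannian submersion, and paths in $M$ have horizontal lifts. The following estimate is that of \cite[Proposition 5]{Hit}.

\begin{prp}
Let $X$ be the projection to $M$ of a vector field $Y$ on $N$. If $\|Y(a)\|\le C(1+\|a-a_0\|)$ for some $a_0\in{\mathcal A}$ and all $a\in N$, then $X$ has linear growth.
\end{prp}
\begin{proof}
Fix $a_1\in N$ above $x_0$. Lift a shortest geodesic from $x_0$ to $x$ horizontally, starting at $a_1$. Its end-point $a$ satisfies $\|a-a_1\|\le\rho(x)$, so $|X(x)|\le\|Y(a)\|\le C(1+\|a_1-a_0\|+\rho(x))$.
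\end{proof}

\subsection{Cotangent quotients}

Suppose that ${\mathcal A}$ is the cotangent bundle of a complex affine space, and that the circle rotating its fibres descends to $M$. This circle multiplies $\omega^c$ by $e^{i\theta}$, and its generator is $Y(z,w)=(0,iw)$, so Proposition 5 and Theorem 4 apply. As in \cite{Hit}, this covers the Taub-NUT and Calabi metrics and the complete moduli spaces of Higgs bundles \cite{Higgs}.

\subsection{Monopoles}

The moduli space $M_m$ of $SU(2)$ monopoles of charge $m$ is isometric to a quotient of a space of Nahm data \cite{Nak}. Fix an irreducible representation $SU(2)\to U(m)$. Its derivative, suitably normalized, is an element $(r_1,r_2,r_3)$ of $\lie u(m)\otimes\R^3$. Put
$$B^0(s)=\Big(\frac1s+\frac1{s-2}\Big)(0,r_1,r_2,r_3),\qquad
{\mathcal A}=B^0+C^\infty([0,2],\lie u(m)^4),$$
and give ${\mathcal A}$ the $L^2$ metric. Then $N$ is defined by $B_1'+[B_0,B_1]=[B_2,B_3]$ and its cyclic permutations, and ${\mathcal G}$ is the group of gauge transformations equal to $1$ at both ends.

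A rotation of $(B_1,B_2,B_3)$ moves the residues, so to act on ${\mathcal A}$ it has to be followed by a gauge transformation which restores them. The resulting action on $M_m$ rotates $\omega_1,\omega_2,\omega_3$. In \cite{Hit} its growth is estimated from the linearized Nahm equations and the behaviour of their solutions at the poles. That calculation can be avoided by choosing the gauge transformation to be constant.

Let $SU(2)$ act on $\lie u(m)^4=\lie u(m)\otimes(\R\oplus\R^3)$, conjugating $\lie u(m)$ through the fixed representation and rotating $\R^3$. The derivative of a representation is equivariant, so $(0,r_1,r_2,r_3)$ is fixed. Applied at each $s$, this action therefore fixes $B^0$ and preserves ${\mathcal A}$. It also preserves $N$ and normalizes ${\mathcal G}$, and it induces the rotations of $M_m$. Each generator has the form
$$Y(B)=TB=T(B-B^0),$$
where $T$ is an endomorphism of the finite-dimensional space $\lie u(m)^4$, independent of $s$. Hence $\|Y(B)\|\le C\|B-B^0\|$, and by Proposition 5 the rotation fields have linear growth.

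A finite cover of $M_m$ is a hyperk\"ahler product $\tilde M_m^0\times S^1\times\R^3$ \cite{AH}. Linear growth is preserved on lifting to this cover and taking components along a slice $\tilde M^0_m$. Theorems 4 and 2 thus show that every $L^2$ harmonic form on $\tilde M_m^0$ is primitive, of type $(m-1,m-1)$ for each complex structure, and invariant under rotations. These are the consequences of Sen's conjecture which \cite{Hit} establishes for arbitrary charge.

\end{document}
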